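# Transitions between random matrix symmetry classes: ODEs for the level spacings and the largest eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral statistics interpolating between the orthogonal or symplectic ensemble and the unitary ensemble are given by Fredholm Pfaffians. We show that, for every value of the transition parameter, they are determined by an explicit system of nonlinear ODEs. In the bulk, the Mehta–Pandey gap probability is the τ-function of a polynomial Hamiltonian system with a 4×4 Lax pair, which extends the Painlevé V system of Jimbo, Miwa, Môri and Sato. At the soft edge, two coupled third-order equations take the place of Painlevé II. Together with a linear system, they also give the two-parameter crossover law of half-space last passage percolation. In each case the boundary conditions single out the solution.

**Contents**

0. Introduction
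1. Constraints with a boundary part
2. The bulk: proof of Theorems 0.1 and 0.2
3. The soft edge: proof of Theorem 0.3
4. The boundary parameter: proof of Theorem 0.4
5. Appendix. Uniqueness at the soft edge

## 0. Introduction

Consider a large GOE or GSE matrix, perturbed by a small independent GUE matrix. When the perturbation has the critical size, the local statistics converge to a one-parameter family of Pfaffian point processes. We label the two cases by a sign:
$$\nu=+1\quad(\text{GOE}\to\text{GUE}),\qquad \nu=-1\quad(\text{GSE}\to\text{GUE}).$$

Set $\sigma=\mathrm{diag}(1,-1)$, and write $\bar X$ for the adjugate of a $2\times2$ matrix. Thus $X\bar X=\det X$, $X+\bar X=\operatorname{tr}X$ and $\overline{XY}=\bar Y\bar X$. Each process has a $2\times 2$ kernel $K$ which is *self-dual*, meaning $\overline{K(x,y)}=K(y,x)$. With a factor $\xi\in(0,1]$ included in $K$, one has for an interval $J$
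$$\sum_{n\ge0}(1-\xi)^n\,P(J\text{ contains exactly }n\text{ points})=\det(1-K)_{L^2(J)\otimes\mathbb C^2}^{1/2}.\tag{0.0.1}$$

At the two ends of each transition, (0.0.1) is expressed through Painlevé transcendents. Our purpose is to find the ODEs which hold in between. The derivation rests on two constraints, each with a part supported on the boundary of $J$:

- one comes from the translation $\partial$;
- the other comes from a Virasoro-type operator $L$, in which the transition parameter appears as the time of the flow $\sigma\partial^2$.

The first constraint turns all derivatives of the resolvent into derivatives in the endpoint of $J$. The second then closes the system. The equations for the two transitions differ only through $\nu$.

### 0.1. Level spacings

For $\tau>0$, put $w(k)=(k/\pi)^{\nu}e^{\tau(k^2-\pi^2)}$ and
$$S(r)=\frac{\sin\pi r}{\pi r},\qquad D(r)=-\frac1\pi\int_0^\pi w(k)\sin kr\,dk,\qquad I(r)=-\frac1\pi\int_\pi^\infty\frac{\sin kr}{w(k)}\,dk .$$
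Up to a constant conjugation, the kernel of Pandey and Mehta [12], [9], with their parameter $\rho=\sqrt{\tau/2}$, is
$$K(x,y)=\xi\begin{pmatrix}S&D\\ I&S\end{pmatrix}(x-y).\tag{0.1.1}$$
Let $E(s)$ be the quantity (0.0.1) for an interval of length $s$. The spacing density is $E''(s)$ at $\xi=1$, and the higher spacings follow by differentiating in $\xi$.

The unknowns below are five scalars $v,a,b,\alpha,\gamma$ and two columns $e=(e_1,e_2)^\top$, $o=(o_1,o_2)^\top$. We set
$$M=\begin{pmatrix}v&-a\\ b&-v\end{pmatrix}.$$

**Theorem 0.1.** *The system*
$$\begin{aligned}
(sv)'+2\tau(\alpha b-\gamma a)&=\xi(e_1o_2+e_2o_1),\\
(sa)'+\nu a-2\tau(a''+2a^2b-2\alpha v)&=2\xi e_1o_1,\\
(sb)'-\nu b+2\tau(b''+2ab^2-2\gamma v)&=2\xi e_2o_2,
\end{aligned}\tag{0.1.2}$$
$$\alpha'=2va',\qquad\gamma'=2vb',\qquad e'=Me+\tfrac\pi2o,\qquad o'=-Mo-\tfrac\pi2e\tag{0.1.3}$$
*has exactly one smooth solution on $[0,\infty)$ such that, at $s=0$,*
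$$v=\xi,\quad a=b=0,\quad a'=\alpha=\xi D'(0),\quad b'=\gamma=\xi I'(0),\quad e=\binom10,\quad o=\binom01.\tag{0.1.4}$$
*For this solution,*
$$E(s)=\exp\Big(-\xi s-\int_0^s(s-x)\,(v^2-ab)(x)\,dx\Big).\tag{0.1.5}$$

To state the Hamiltonian form, associate with a column $e$ the row $e^\vee=(-e_2,e_1)$. Take as variables $a,b,e,o$ and two traceless matrices $A_\pm$ of determinant $-1/4$. The nonzero brackets are
$$\{a,b\}=\frac1{2\tau},\qquad\{e_1,e_2\}=\{o_1,o_2\}=\frac\pi{2\xi},\qquad\{A_\pm,\operatorname{tr}XA_\pm\}=2[X,A_\pm],$$
where $X$ is any constant matrix. Define
$$W=\tfrac12(A_+-A_-)-\tfrac\xi\pi(ee^\vee-oo^\vee),$$
$$\mathcal H=\frac{W_{11}^2}s+bW_{12}-aW_{21}+s\,ab-\xi\det(e,o).\tag{0.1.6}$$

**Theorem 0.2.** *With $A_\pm$ defined by (2.3.1), the solution of Theorem 0.1 is a trajectory of $\mathcal H$. Along it, $v=W_{11}/s$ and*
$$\frac d{ds}\log E=\mathcal H.$$
*The flow is an isomonodromic deformation: it satisfies $\partial_s\mathsf A-\partial_k\mathsf B=[\mathsf B,\mathsf A]$, where*
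$$\mathsf A=\begin{pmatrix}\tau k\sigma+A_+/k&\tau[\sigma,M]+s/2\\ \tau[\sigma,M]-s/2&\tau k\sigma+A_-/k\end{pmatrix}-\frac\xi\pi\sum_\pm\frac1{k\mp\pi}\binom{e}{\pm o}(e^\vee,\ \pm o^\vee),$$
$$\mathsf B=\begin{pmatrix}M&k/2\\-k/2&-M\end{pmatrix}.$$

### 0.2. The largest eigenvalue

For $\eta>0$, define
$$\begin{array}{lll}
\nu=+1:&f(x)=e^{-\eta x}\mathrm{Ai}(x),&g(x)=\displaystyle\int_{-\infty}^xe^{\eta z}\mathrm{Ai}(z)\,dz,\\[3mm]
\nu=-1:&f(x)=\displaystyle\int_x^\infty e^{-\eta z}\mathrm{Ai}(z)\,dz,&g(x)=e^{\eta x}\mathrm{Ai}(x).
\end{array}\tag{0.2.1}$$
Write $f\wedge g=f(x+r)g'(y+r)-f'(x+r)g(y+r)$. Up to a diagonal conjugation, the soft edge kernel [7], [13] is
$$K(x,y)=\frac\xi2\begin{pmatrix}\int_0^\infty f\wedge g\,dr&-\int_0^\infty f\wedge f\,dr\\[1mm]-\int_{-\infty}^0g\wedge g\,dr&-\int_0^\infty g\wedge f\,dr\end{pmatrix}.\tag{0.2.2}$$
Let $F(s)$ be the quantity (0.0.1) for $J=(s,\infty)$. At $\xi=1$ it is the distribution function of the largest eigenvalue. Put $\omega(s)=\exp(-\frac23s^{3/2})$.

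**Theorem 0.3.** *With $u:=\frac12(p'q-pq')$, the system*
$$\begin{aligned}
p'''+2\eta(p''+2up+2\alpha q)+(6u+\eta^2-s)p'-\tfrac{1+\nu}2\,p&=0,\\
q'''-2\eta(q''+2uq+2\gamma p)+(6u+\eta^2-s)q'-\tfrac{1-\nu}2\,q&=0,
\end{aligned}\tag{0.2.3}$$
$$2\alpha'=p'^2-pp''-up^2,\qquad2\gamma'=qq''+uq^2-q'^2\tag{0.2.4}$$
*has exactly one solution on $\mathbb R$ such that, for $j=0,1,2$ and $s\to+\infty$,*
$$p^{(j)}=\sqrt\xi f^{(j)}+O(\omega^2),\quad q^{(j)}=\sqrt\xi g^{(j)}+O(\omega),\quad\alpha\to0,\quad\gamma\to-\xi\int_{\mathbb R}g'^2.\tag{0.2.5}$$
*For this solution,*
$$F(s)=\exp\int_s^\infty(x-s)\,u(x)\,dx.\tag{0.2.6}$$

### 0.3. Half-space last passage percolation

Near the critical boundary weight, the limit law of half-space last passage percolation depends on the distance $\eta$ to the boundary and on a boundary parameter $\varpi$; see [3], [4]. Let $f,g$ be the pair (0.2.1) with $\nu=-1$. For $\varpi>-\eta$, put
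$$\mathcal I\chi(x)=\int_{-\infty}^0e^{\varpi r}\chi(x+r)\,dr,\qquad f_\varpi=\varpi f-f',\qquad g_\varpi=\mathcal Ig.$$
Written with real integrals, the crossover kernel $K^\varpi$ is (0.2.2) with $(f_\varpi,g_\varpi)$ in place of $(f,g)$. Let $F_\varpi(s)$ be its Fredholm Pfaffian on $(s,\infty)$. Finally, set
$$G(r)=(8\pi\eta)^{-1/2}\exp\Big(\frac23\eta^3-\frac{r^2}{8\eta}\Big).$$

**Theorem 0.4.** *Take $F,p,q$ from Theorem 0.3 with $\nu=-1$, and put*
$$h=F'/F,\qquad Q=\begin{pmatrix}p&p'+hp\\ q&q'+hq\end{pmatrix}.$$
*Then $F_\varpi=m_2F$, where the rows $m=(m_1,m_2)$ and $n=(n_1,n_2)$ form the unique solution of*
$$m'=\tfrac12\,n\bar Q,\qquad n'=mQ-\varpi n\tag{0.3.1}$$
*satisfying, as $s\to+\infty$,*
$$m\to\Big(-\xi\int_{-\infty}^0e^{\varpi r}G'(r)\,dr,\ 1\Big),\qquad e^{\varpi s}n\to\sqrt\xi\,e^{(\varpi+\eta)^3/3}\,(1,-\varpi).\tag{0.3.2}$$
*This solution is entire in $\varpi$, so the formula also gives the analytic continuation of $F_\varpi$ to all $\varpi$.*

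### 0.4. The classical cases

The known equations can be seen as formal limits; these limits are not used in the proofs.

When $\tau\to\infty$, the functions $a,b$ disappear, while $o_2=e_1$ and $e_2=-o_1$. What remains is
$$e_1'=ve_1+\tfrac\pi2o_1,\qquad o_1'=-vo_1-\tfrac\pi2e_1,\qquad\pi sv=-2\xi e_1o_1,$$
which is the sine kernel system.

When $\eta=0$, $\nu=1$ and $q\equiv1$, equations (0.2.3) become $p'''+3p'^2-sp'-p=0$. This is solved by $p=y+\int_s^\infty y^2$, with $y$ the Hastings–McLeod function, and (0.2.6) is then the GOE Tracy–Widom law.

For the unitary ensemble, Painlevé V was found by Jimbo, Miwa, Môri and Sato [8] and Painlevé II by Tracy and Widom [15]. The orthogonal and symplectic cases are in [6] and [17]. On the boundary $\eta=0$, Baik and Rains [5] expressed $F_\varpi$ through the Lax pair of Painlevé II.

Inside the transition, Mehta and Pandey [10] expressed $E(s)$ in 1983 through an infinite matrix built from spheroidal functions. Later work evaluates the Pfaffian by quadrature [11] or uses small-matrix surmises [14]. To our knowledge, no closed system of ODEs was known for any $0<\tau<\infty$ or $0<\eta<\infty$. We do not treat the hard edge, and we do not claim that our systems have minimal order.

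The commutator calculus of Section 1 is a matrix version of that of Tracy and Widom [16]. The use of Virasoro constraints containing both time variables and a boundary part is due to Adler, Shiota and van Moerbeke [1], [2]. The finite rank reduction in Section 4 follows an idea of [17].

## 1. Constraints with a boundary part

### 1.1. The resolvent

Let $c_j$ denote the finite endpoints of $J$, with $\epsilon_j=1$ at a right endpoint and $\epsilon_j=-1$ at a left one. Write $A*B$ for the composition of kernels over $J$.

When $J=(s,\infty)$, the growth of the entries needs a word. Call a function *rapid* if it and its derivatives decay faster than every exponential at $+\infty$. Call it *moderate* if they grow at most exponentially. Every column below has a rapid first entry and a moderate second entry, and for rows the order is reversed. The kernels (0.2.2) are of this type in $x$ and in $y$.

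Consequently each product under $*$ pairs a rapid factor with a moderate one, and integration by parts leaves no term at infinity. After conjugation by $\mathrm{diag}(e^{cx},e^{-cx})$ with $c$ large, $K$ is smooth and exponentially decaying, hence of trace class.

The functions $E$ and $F$ are real analytic in $s$, by their Fredholm series. By (0.0.1) they are nonnegative and monotone, and they are not identically zero. So they never vanish, and $1-K$ is invertible.

The resolvent kernel
$$R=K+K*R=K+R*K$$
is self-dual. It is smooth and defined for all real $x,y$, through $R=K+K*K+K*R*K$. Self-duality shows that $R(x,x)$ and $R_{xy}(x,x)$ are scalar matrices.

For a column or matrix $\varphi(x)$ independent of $J$, write $\hat\varphi=\varphi+R*\varphi$. Differentiating in an endpoint gives the standard formulae
$$\begin{gathered}\partial_{c_j}R=\epsilon_jR(x,c_j)R(c_j,y),\qquad\partial_{c_j}\hat\varphi=\epsilon_jR(x,c_j)\hat\varphi(c_j),\\ \partial_{c_j}\log\det(1-K)^{1/2}=-\epsilon_jR(c_j,c_j).\end{gathered}\tag{1.1.1}$$

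### 1.2. The constraints

Let $L$ be a differential operator with diagonal polynomial coefficients. Its right action $A\mapsto AL$ is defined by integration by parts:
$$A\,(LB)-(AL)\,B=\partial\langle A,B\rangle_L.$$
We need three cases, in which $\mu$ is a scalar function:
$$\langle A,B\rangle_{\mu\partial}=\mu AB,\qquad\langle A,B\rangle_{\sigma\partial^2}=A\sigma B'-A'\sigma B,\qquad\langle A,B\rangle_{\partial^3}=AB''-A'B'+A''B.$$
For kernels, put $[L,K]=LK-KL$, where $L$ acts in $x$ from the left and in $y$ from the right. The boundary part is
$$\mathcal B_L(A,B)=\sum_j\epsilon_j\,\langle A(x,\cdot),B(\cdot,y)\rangle_L(c_j).$$

**Lemma 1.1.** *Suppose $[L,K]=\kappa\,\Phi(x)\overline{\Phi(y)}$ for a constant $\kappa$ and a matrix $\Phi$, and let $Q=\hat\Phi$. Then*
$$L\hat\varphi+\mathcal B_L(R,\hat\varphi)=\widehat{L\varphi}+\kappa\,Q\,(\bar\Phi*\hat\varphi),\tag{1.2.1}$$
$$[L,R]+\mathcal B_L(R,R)=\kappa\,Q(x)\overline{Q(y)}.\tag{1.2.2}$$

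*Proof.* Integration by parts gives
$$L(K*B)=[L,K]*B+K*LB-\mathcal B_L(K,B).$$
Apply $L$ to $\hat\varphi=\varphi+K*\hat\varphi$. This yields
$$(1-K)L\hat\varphi=L\varphi+\kappa\Phi\,(\bar\Phi*\hat\varphi)-\mathcal B_L(K,\hat\varphi),$$
and acting with $1+R$ proves (1.2.1).

Now take $\varphi=K(\cdot,y)$, so that $\hat\varphi=R(\cdot,y)$ and $\widehat{L\varphi}=RL+\kappa Q(x)\overline{\Phi(y)}$. By self-duality, $\bar\Phi+\bar\Phi*R=\bar Q$. Hence (1.2.1) becomes (1.2.2). ∎

## 2. The bulk: proof of Theorems 0.1 and 0.2

### 2.1. The Virasoro operator

**Lemma 2.1.** *The kernel (0.1.1) satisfies $[\partial,K]=0$ and $[L,K]=\xi\,\Phi(x)\overline{\Phi(y)}$, where*
$$L=x\partial+\frac\nu2\sigma-\tau\sigma\partial^2,\qquad\Phi(x)=\begin{pmatrix}\cos\pi x&-\sin\pi x\\ \sin\pi x&\cos\pi x\end{pmatrix}.$$

*Proof.* The first relation is clear. With $r=x-y$,
$$[L,K]=(rK)'+\tfrac\nu2[\sigma,K]-\tau[\sigma,K''].$$
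On the diagonal, $(rS)'=\cos\pi r$. Off the diagonal, the relation $kw'=(\nu+2\tau k^2)w$ makes the integrands exact:
$$(rD)'+\nu D-2\tau D''=-\frac1\pi\Big[kw\sin kr\Big]_0^\pi=-\sin\pi r,$$
$$(rI)'-\nu I+2\tau I''=-\frac1\pi\Big[\frac kw\sin kr\Big]_\pi^\infty=\sin\pi r.$$
Finally, $\Phi(x-y)=\Phi(x)\overline{\Phi(y)}$. ∎

*Remark.* One has $\partial_\tau K=-\frac12[\sigma(\partial^2+\pi^2),K]$. So the last term of $L$ is the usual contribution $2\tau\partial_\tau$ of a second time to the dilation generator.

### 2.2. Closing the system

Take $J=(-t,t)$ with $t=s/2$. A prime denotes the total derivative in $s$.

Since $S$ is even and $D,I$ are odd,
$$R(-x,-y)=\sigma R(x,y)\sigma,\qquad Q(-x)=\sigma Q(x)\sigma.$$
The operation $X^*=\sigma\bar X\sigma$ exchanges the diagonal entries of $X$ and reverses products. It satisfies
$$\sigma^*=-\sigma,\qquad R(x,y)^*=R(-y,-x).\tag{2.2.1}$$

Define
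$$h=R(t,t),\qquad H=R_x(t,t),\qquad V_i=\partial_x^iR(t,-t),\qquad(e,o)=Q(t).$$
By (2.2.1), the matrix $V=V_0$ has equal diagonal entries. We write
$$V=\begin{pmatrix}v&a\\ b&v\end{pmatrix}=M\sigma,\qquad\alpha=H_{12}+av,\qquad\gamma=H_{21}+bv.$$

*The translation constraint.* Put $R_\pm=R(x,\pm t)R(\pm t,y)$. By (1.1.1), and by (1.2.2) applied to $\partial$,
$$2\partial_sR=R_++R_-,\qquad(\partial_x+\partial_y)R=R_--R_+.\tag{2.2.2}$$
Therefore
$$(\partial_s+\tfrac12\partial_x+\tfrac12\partial_y)R=R_-,\qquad(\partial_s+\tfrac12\partial_x-\tfrac12\partial_y)R=R_x+R_+.$$
Evaluate the first of these relations and its $x$-derivative at $(t,t)$. Evaluate the second and its $x$-derivative at $(t,-t)$. This gives
$$h'=V\bar V=v^2-ab,\qquad H'=V_1\bar V,\qquad V_1=V'-hV,\qquad V_2=V_1'-HV.\tag{2.2.3}$$
The second relation in (2.2.2), at $(t,t)$, gives in addition
$$H+\bar H=h'-h^2.\tag{2.2.4}$$

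By (2.2.3), $H'_{12}=a'v-v'a$ and $H'_{21}=b'v-v'b$. These are the equations for $\alpha$ and $\gamma$ in (0.1.3).

Similarly, (1.1.1) and (1.2.1) for $\partial$ give
$$(\partial_s+\tfrac12\partial_x)Q=\tfrac12\widehat{\partial\Phi}+R(x,-t)Q(-t).$$
At $x=t$ this reads $(e,o)'=\frac\pi2(o,-e)+M(e,-o)$, which completes (0.1.3).

*The Virasoro constraint.* Evaluate (1.2.2) for the operator $L$ at $(t,-t)$. The term $x\partial$, with its boundary part, contributes
$$(x\partial_x+y\partial_y+1+s\partial_s)R=(sV)'.$$
The term $\sigma\partial^2$ contributes
$$\sigma R_{xx}-R_{yy}\sigma+\sum_j\epsilon_j\big(R(x,c_j)\sigma R_x(c_j,y)-R_y(x,c_j)\sigma R(c_j,y)\big).$$
Here $\sigma R_{xx}$ and the terms with $c_j=t$ add up to
$$Z=\sigma V_2+h\sigma V_1-\bar H\sigma V.$$
By (2.2.1), the remaining terms add up to $Z^*$. Since $\overline{Q(-t)}=Q(t)^*$, the constraint is
$$(sV)'+\tfrac\nu2[\sigma,V]-\tau(Z+Z^*)=\xi\begin{pmatrix}e_1o_2+e_2o_1&2e_1o_1\\2e_2o_2&e_1o_2+e_2o_1\end{pmatrix}.\tag{2.2.5}$$

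By (2.2.3) and (2.2.4),
$$Z=\sigma(V''-h'V-h^2V)-(\sigma H+\bar H\sigma)V=\sigma(V''-2h'V)-[\sigma,H]V.$$
Substituting $h'=v^2-ab$, $H_{12}=\alpha-av$ and $H_{21}=\gamma-bv$, we find
$$Z+Z^*=2\begin{pmatrix}\gamma a-\alpha b&a''+2a^2b-2\alpha v\\-(b''+2ab^2-2\gamma v)&\gamma a-\alpha b\end{pmatrix}.$$
Thus (2.2.5) is (0.1.2).

*Initial values.* At $s=0$ we have $R=K$ and $Q=\Phi$. So $h=\xi$, $V=\xi\cdot1$ and $H=V_1=K_x(0,0)$, which gives (0.1.4). By (1.1.1), $(\log E)'=-h$. Integrating $h'=v^2-ab$ gives (0.1.5).

*Uniqueness.* Let $Y=(a,b,a',b',\alpha,\gamma,e,o)$. Since $\tau\ne0$, the system has the form
$$Y'=P_1(s,Y,v),\qquad(sv)'=P_2(Y),$$
with $P_1,P_2$ polynomial. A solution continuous at $0$ therefore satisfies $v(s)=s^{-1}\int_0^sP_2(Y)$.

For two such solutions on a compact interval, it follows that $|\delta v(s)|\le C\max_{[0,s]}|\delta Y|$. Gronwall's lemma, applied to $\max_{[0,s]}|\delta Y|$, shows that the solutions coincide. This proves Theorem 0.1. ∎

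### 2.3. Hamiltonian and Lax pair

Put $c=\xi/\pi$, and define $A_\pm=\Sigma\pm P$, where
$$\begin{aligned}P&=sM+c(ee^\vee-oo^\vee)-\tau[\sigma,M'],\\ \Sigma&=\frac\nu2\sigma+c(ee^\vee+oo^\vee)+2\tau\begin{pmatrix}-ab&\alpha\\-\gamma&ab\end{pmatrix}.\end{aligned}\tag{2.3.1}$$
Since $M$ is traceless, $(Me)^\vee=-e^\vee M$. So (0.1.3) gives
$$(ee^\vee+oo^\vee)'=[M,ee^\vee-oo^\vee],\qquad(ee^\vee-oo^\vee)'=[M,ee^\vee+oo^\vee]+\pi(eo^\vee+oe^\vee).$$

With these relations, the $(1,1)$, $(1,2)$ and $(2,1)$ entries of $P'=[M,\Sigma]$ are the three equations (0.1.2). The off-diagonal entries of $\Sigma'=[M,P]$ are the equations for $\alpha,\gamma$, and its diagonal is an identity. Hence
$$A_\pm'=\pm[M,A_\pm],\qquad\tau[\sigma,M']=sM-W.\tag{2.3.2}$$
By (0.1.4), the matrices $A_\pm(0)$ are triangular with eigenvalues $\pm\frac12$. So $\det A_\pm=-\frac14$ for all $s$.

The second equation in (2.3.2) says
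$$W_{11}=sv,\qquad2\tau a'=W_{12}+sa=\partial_b\mathcal H,\qquad2\tau b'=W_{21}-sb=-\partial_a\mathcal H.$$
At fixed $s,a,b$, we therefore have $d\mathcal H=\operatorname{tr}(M\,dW)-\xi\,d\det(e,o)$. Written out, this is
$$d\mathcal H=\tfrac12\operatorname{tr}M(dA_+-dA_-)-2c\det\big(de,\,Me+\tfrac\pi2o\big)-2c\det\big(do,\,-Mo-\tfrac\pi2e\big).$$
Hamilton's equations for $A_\pm,e,o$ are thus exactly those in (2.3.2) and (0.1.3).

Along the trajectory, $\mathcal H'=\partial_s\mathcal H=ab-v^2=-h'$. Also $\mathcal H\to-\xi=-h(0)$ as $s\to0$. Hence $\mathcal H=-h=(\log E)'$.

It remains to check the Lax equation, whose two sides are rational in $k$.

- The residue at $k=0$ is the first equation of (2.3.2).
- At $k=\pm\pi$, equations (0.1.3) show that the column $\binom e{\pm o}$ solves $\psi'=\mathsf B\psi$ and the row $(e^\vee,\pm o^\vee)$ solves $\psi'=-\psi\mathsf B$. So these residues agree.
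- In the polynomial part, the terms in $k^2$ and $k$ cancel. Since $M$ anticommutes with $[\sigma,M]$, the constant term is the second equation of (2.3.2).

This proves Theorem 0.2. ∎

## 3. The soft edge: proof of Theorem 0.3

### 3.1. The Virasoro operator

Let $\varphi=\sqrt\xi\,(f,g)^\top$ and $\Phi=(\varphi,\varphi')$, and set
$$L=\mathrm{diag}(L_1,L_2)=\partial^3+2\eta\sigma\partial^2+(\eta^2-x)\partial-\tfrac12(1+\nu\sigma).$$

**Lemma 3.1.** *One has $L\varphi=0$, $[\partial,K]=-\frac12\Phi(x)\overline{\Phi(y)}$ and $[L,K]=0$.*

*Proof.* Put $T_\pm=(\partial\pm\eta)^2-x$, so that $T_\pm(e^{\mp\eta x}\mathrm{Ai})=0$. Then
$$(L_1,L_2)=(\partial T_+,\ T_-\partial)\ \text{ for }\nu=1,\qquad(L_1,L_2)=(T_+\partial,\ \partial T_-)\ \text{ for }\nu=-1.$$
Hence $L\varphi=0$.

The second relation holds because $\partial_x+\partial_y$ acts as $\partial_r$ on the integrands of (0.2.2).

For the third, note that the formal transpose of $L_1$ is $-L_2$. So
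$$[L,K]_{ij}=(L_{i,x}+L_{3-j,y})K_{ij},$$
and $K_{ij}$ is a multiple of the integral of $\varphi_i\wedge\varphi_{3-j}$ over a half-line ending at $r=0$. From $L\varphi=0$ we get
$$L_i[\varphi_i(x+r)]=r\varphi_i'(x+r),\qquad L_i[\varphi_i'(x+r)]=r\varphi_i''(x+r)+\varphi_i'(x+r).$$
The integrand of $[L,K]_{ij}$ is therefore a multiple of $\partial_r(r\,\varphi_i\wedge\varphi_{3-j})$, and its integral vanishes. For $K_{21}$ this uses the exponential decay of $g$ at $-\infty$. ∎

### 3.2. Closing the system

Take $J=(s,\infty)$, and define
$$h=R(s,s),\quad u=h',\quad H=R_x(s,s),\quad N=R_{xx}(s,s),\quad\mathbf q_i=\partial_x^i\hat\varphi(s).$$
Put $\mathbf q=\mathbf q_0=(p,q)^\top$, $\alpha=H_{12}$ and $\gamma=H_{21}$. The letter $Q$ without argument means $Q(s)$.

*The translation constraint.* By (1.1.1) and (1.2.2),
$$(\partial_x+\partial_y+\partial_s)R=-\tfrac12Q(x)\overline{Q(y)}.\tag{3.2.1}$$
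By (1.1.1), $Q_x(s)=Q'+hQ$. So (3.2.1) and its $x$-derivative give
$$u=-\tfrac12\det Q,\qquad H'=uh-\tfrac12Q'\bar Q.\tag{3.2.2}$$

By self-duality, the matrix $U=\bar\Phi*Q$ is scalar. By (1.1.1), $U'=-\bar QQ=2h'$. Both $U$ and $h$ vanish at $+\infty$, so $U=2h$.

Formula (1.2.1) for $\partial$ now gives $\mathbf q'=\widehat{\varphi'}(s)-h\mathbf q$. In other words,
$$Q=(\mathbf q,\ \mathbf q'+h\mathbf q).\tag{3.2.3}$$
Insert this into (3.2.2). The first relation becomes $u=\frac12(p'q-pq')$, and the off-diagonal entries of the second become (0.2.4). Since $\bar Q\mathbf q=(\det Q,0)^\top$, we also get
$$(H'-uh)\mathbf q=u\,\mathbf q'.\tag{3.2.4}$$

*The higher derivatives.* By (1.1.1),
$$\mathbf q_1=\mathbf q'+h\mathbf q,\qquad\mathbf q_2=\mathbf q_1'+H\mathbf q,\qquad\mathbf q_3=\mathbf q_2'+N\mathbf q,$$
$$u=H+\bar H-h^2,\qquad H'=N+R_{xy}(s,s)-hH.$$
Since $R_{xy}(s,s)$ is scalar, these imply
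$$\mathbf r:=\mathbf q_2-h\mathbf q_1=\mathbf q''+(2u-\bar H)\mathbf q,\qquad N-\bar N=H'-\bar H'+h(H-\bar H).$$

*The Virasoro constraint.* By Lemma 3.1, formula (1.2.1) for $L$ has zero right-hand side. At $x=s$ it reads
$$X_3+2\eta X_2+(\eta^2-s)(\mathbf q_1-h\mathbf q)-\tfrac12(1+\nu\sigma)\mathbf q=0,\tag{3.2.5}$$
where
$$X_2=\sigma\mathbf q_2-h\sigma\mathbf q_1+\bar H\sigma\mathbf q,\qquad X_3=\mathbf q_3-h\mathbf q_2+\bar H\mathbf q_1-\bar N\mathbf q.$$

For the first of these,
$$X_2=\sigma\mathbf r+\bar H\sigma\mathbf q=\sigma(\mathbf q''+2u\mathbf q)+[\sigma,H]\mathbf q,\qquad[\sigma,H]\mathbf q=\binom{2\alpha q}{-2\gamma p}.$$
For the second, use $\mathbf q_2'=\mathbf r'+u\mathbf q_1+h\mathbf q_2-hH\mathbf q$, and then $\bar H'=u'+2uh-H'$:
$$\begin{aligned}X_3&=\mathbf r'+(u+\bar H)\mathbf q'+(uh+H'-\bar H')\mathbf q\\&=\mathbf q'''+3u\mathbf q'+(2u'+uh+H'-2\bar H')\mathbf q\\&=\mathbf q'''+3u\mathbf q'+3(H'-uh)\mathbf q.\end{aligned}$$
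By (3.2.4), $X_3=\mathbf q'''+6u\mathbf q'$. So (3.2.5) is (0.2.3).

Finally, $(\log F)'=h$ by (1.1.1). Integrating twice from $+\infty$ gives (0.2.6).

### 3.3. Behavior at infinity

Put $\omega_1=\omega$ and $\omega_2=1$. Since $\eta>0$, each derivative of $\varphi_i$ is $O(\omega_i)$ on $[0,\infty)$. Likewise each derivative of $K_{ij}(x,y)$ is $O(\omega_i(x)\,\omega_{3-j}(y))$ for $x,y\ge0$.

Every composition over $(s,\infty)$ thus gains a factor $\int_s^\infty\omega=O(\omega(s))$. For large $s$ the Neumann series converges, and
$$(R-K)_{ij}=O\big(\omega(s)\,\omega_i(x)\,\omega_{3-j}(y)\big),\qquad(\hat\varphi-\varphi)_i=O\big(\omega(s)\,\omega_i(x)\big).$$
The same bounds hold for derivatives in $x,y$, and by (1.1.1) for derivatives in $s$.

This proves the first three statements of (0.2.5). It also gives
$$\gamma=-\frac\xi2\int_{-\infty}^s(g'^2-gg'')+O(\omega)\ \longrightarrow\ -\xi\int_{\mathbb R}g'^2.$$
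Uniqueness is proved in the Appendix. ∎

## 4. The boundary parameter: proof of Theorem 0.4

In this section $K,R,Q$ refer to $\nu=-1$. Choose $\eta'$ with $\max(0,-\varpi)<\eta'<\eta$. All derivatives of $g$ are $O(e^{\eta'x})$ on $\mathbb R$. So $\mathcal I$ may be applied under the integrals, both to the second row of $K$, $R$ or $Q$ and to the first column of $K$ or $R$.

### 4.1. A perturbation of rank two

The kernel $K^\varpi$ is obtained from $K$ by two operations:

- $\varpi-\partial$ acts on the first row in $x$ and on the second column in $y$;
- $\mathcal I$ acts on the second row in $x$ and on the first column in $y$.

In the cyclic integral for $\operatorname{tr}(K^\varpi)^N$, each integration variable therefore carries one $\mathcal I$ and one $\varpi-\partial$. Since $(\varpi+\partial)\mathcal I=1$, we have for rapid $\theta$
$$\int_s^\infty(\mathcal I\chi)(\varpi\theta-\theta')=\int_s^\infty\chi\theta+(\mathcal I\chi)(s)\,\theta(s).\tag{4.1.1}$$

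Define a map $\ell$ on columns and a map $\tilde\ell$ on rows by
$$\ell\chi=\binom{\chi_1(s)}{\mathcal I\chi_2(s)},\qquad\chi\tilde\ell=\big(\mathcal I\chi_1(s),\ \chi_2(s)\big).$$
Apply (4.1.1) at each integration variable. It shows that the powers of $K^\varpi$ have the same traces as the powers of
$$\begin{pmatrix}K&K\tilde\ell\\ \ell K&\ell K\tilde\ell\end{pmatrix}\quad\text{acting on}\quad\big(L^2(s,\infty)\otimes\mathbb C^2\big)\oplus\mathbb C^2.$$
So the two Fredholm determinants agree. Taking the Schur complement,
$$\det(1-K^\varpi)=\det(1-K)\,\det(1-\ell R\tilde\ell).$$

The kernels $R_{12}$ and $R_{21}$ are antisymmetric, and $R_{11}(x,y)=R_{22}(y,x)$. Hence $\ell R\tilde\ell$ is the scalar $\mathcal I_xR_{22}(s,s)$.

Denote second rows by the subscript $2\bullet$, and put
$$m=(0,1)-\mathcal I_xR_{2\bullet}(s,s),\qquad n=\mathcal IQ_{2\bullet}(s).$$
We have shown that $F_\varpi^2=m_2^2F^2$. Both $F_\varpi$ and $m_2F$ are analytic in $s$ and tend to $1$ at $+\infty$. So $F_\varpi=m_2F$.

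### 4.2. The linear system

Apply $\mathcal I_x$ to the second row of (3.2.1). This gives $m'=\frac12n\bar Q$. From $\partial\mathcal I=1-\varpi\mathcal I$ and (1.1.1),
$$n'=Q_{2\bullet}-\varpi n-\mathcal I_xR_{2\bullet}(s,s)\,Q=mQ-\varpi n.$$
Together with (3.2.3), this is (0.3.1).

As $s\to\infty$, replacing $R,Q$ by $K,\Phi$ changes $m,n$ by rapid terms. We use the classical Airy integrals
$$\int_{\mathbb R}g(x+r)g(y+r)\,dr=G(x-y),\qquad\int_{\mathbb R}e^{\varpi x}g(x)\,dx=e^{(\varpi+\eta)^3/3}.$$
The first gives
$$K_{21}=\xi G'(x-y)+\frac\xi2\int_0^\infty g\wedge g\,dr,$$
and hence the limit of $m$. The second, with $\mathcal Ig'=g-\varpi\mathcal Ig$, gives the limit of $e^{\varpi s}n$. This proves (0.3.2).

In the unknowns $m$ and $e^{\varpi s}n$, the coefficients of (0.3.1) are $\frac12e^{-\varpi s}\bar Q$ and $e^{\varpi s}Q$. For $\nu=-1$ they are integrable at $+\infty$, locally uniformly in $\varpi\in\mathbb C$. So the Volterra equation with the data (0.3.2) has a unique solution, and this solution is entire in $\varpi$. ∎

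## 5. Appendix. Uniqueness at the soft edge

Consider two solutions of (0.2.3)–(0.2.5), and let $\delta$ denote their difference. All estimates are for $s\to+\infty$.

*Step 1: improving the bound on $\delta q$.* By (0.2.5), the following bounds hold together with their first two derivatives:
$$p=O(\omega),\qquad q=O(1),\qquad\delta p=O(\omega^2),\qquad\delta q=O(\omega).$$
Hence $u=O(\omega)$ and $\delta u=O(\omega^2)$. Integrating (0.2.4) from infinity gives $\delta\alpha=O(\omega^3)$ and $\delta\gamma=O(\omega)$. The second equation of (0.2.3) then gives
$$L_2\,\delta q=O(\omega^2).$$

Put $z=e^{-\eta s}\delta q'$ if $\nu=1$, and $z=e^{-\eta s}\delta q$ if $\nu=-1$. Use the factorization of $L_2$ in Lemma 3.1, integrating once from infinity when $\nu=-1$. This yields
$$z''-sz=\zeta,\qquad\zeta=O(\omega^2).$$
Moreover $z=O(e^{-\eta s}\omega)=o(\mathrm{Ai})$. So variation of constants contains no homogeneous term:
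$$z(s)=\pi\int_s^\infty\big(\mathrm{Ai}(s)\mathrm{Bi}(x)-\mathrm{Bi}(s)\mathrm{Ai}(x)\big)\zeta(x)\,dx.$$

It follows that $z$ and $z'$ are $O(\omega^2)$. Consequently $\delta q,\delta q',\delta q''$ are $O(\omega^{3/2})$, and by (0.2.4) so is $\delta\gamma$.

*Step 2: no nonzero difference decays so fast.* Let
$$Y=\Big(\delta p,\ \frac{\delta p'}{\sqrt s},\ \frac{\delta p''}s,\ \delta q,\ \frac{\delta q'}{\sqrt s},\ \frac{\delta q''}s,\ \delta\alpha,\ \frac{\delta\gamma}s\Big),$$
with the maximum norm. By Step 1, $|Y|=O(\omega^{3/2})$.

Subtract the equations for the two solutions. Each of the first six components of $Y'$ equals $\sqrt s$ times one component of $Y$, up to $O(|Y|)$. The last two components of $Y'$ are $O(|Y|)$. So $|Y'|\le(\sqrt s+C)|Y|$ for $s\ge s_0$.

Gronwall's lemma now gives
$$|Y(s_0)|\le C'e^{Cs}\,\omega(s)^{-1}\,|Y(s)|\ \longrightarrow\ 0.$$
The two solutions thus have the same Cauchy data at $s_0$, and they coincide. This completes the proof of Theorem 0.3. ∎
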